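# Effective rates of all orders for $A+A\to\varnothing$ in compressible random flows: from binary to collective reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite number of tracers is carried by a smooth, periodic, white-in-time Gaussian flow. Two tracers annihilate at rate $\mu$ while they are closer than a distance $a$. The decay rate $\gamma_n$ of the probability that no reaction has occurred among $n$ tracers is obtained for every $n$ in the limit $a\to0$. The answer depends on the correlation dimension $D$ of the particle distribution. For $D\ge1$ one has $\gamma_n/\gamma_2\to n(n-1)/2$, and the number of particles follows the well-mixed master equation. For $D<1$ the limiting ratio is strictly smaller and grows subquadratically with $n$. Reactions then come in bursts, and a single burst can remove the whole population. The proof conditions one pair to collapse and shows that all particles collapsing with it must lie on a line. The threshold is the dimension of that line.

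## 1 Introduction

Floaters, plankton and cloud droplets meet because a flow brings them together. When they are few and small, encounters are rare and the flow has ample time to mix between two of them. It is then natural to forget positions and to describe the annihilation $A+A\to\varnothing$ by the master equation [1]

$$\frac{d\mathcal P_N}{dt}=\frac\gamma2\Big[(N+2)(N+1)\mathcal P_{N+2}-N(N-1)\mathcal P_N\Big],\tag{1}$$

in which the flow enters only through a pair rate $\gamma$. According to (1), the first reaction among $n$ particles occurs at rate $\binom n2\gamma$. For coalescing random walks on large tori of dimension at least two, such a reduction is a theorem of Cox [2]. Tracers differ from random walkers in that they all feel the same velocity field.

Much is known about a single pair. Baxendale and Stroock [3] related the probability of small separations in a stochastic flow to large deviations of stretching. Gustavsson, Mehlig and Wilkinson [4] found that the collision rate in a rapidly fluctuating flow scales as $a^D$, where $D$ is the correlation dimension. Close encounters of trajectories have also been studied through extreme value theory (see [5] and references therein). At the opposite end, infinitely many particles in a common noise obey a stochastic mean-field equation [6], whose mass can decay exponentially in the presence of an inertial drift [7].

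Krstulovic, Cencini and Bec [8] addressed a finite population. They associated an exponential decay rate $\gamma_n$ with the $n$-th factorial moment of the particle number. They computed $\gamma_2$ for the Kraichnan flow, confining the separation by a reflecting wall. The rates with $n\ge3$ were obtained only in the zero-dimensional case, and their evaluation in $d$ dimensions was left open.

Here we determine all these rates for small $a$, for the true $n$-point motion in a periodic flow. We find that fast mixing does not suffice to justify (1). The equation holds exactly when $D\ge1$, that is, when the compressibility does not exceed $(d-1)/6$. Beyond this value, the flow brings two particles into contact by collapsing a finite fraction of the mass, and many pairs react together.

A static counterpart of this threshold was predicted by Bec, Gawędzki and Horvai [9]. Using a phenomenological scaling argument and simulations in $d=2$, they found that the exponents of the mass in small balls saturate from the first order on when the compressibility exceeds $1/6$. They also pointed to the role of collinear configurations. Their work does not concern reaction rates, and our proofs do not rely on it.

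Section 2 defines the model and states the results. In Section 3 the rates are expressed through a Lagrangian dynamics in which one pair is conditioned to collapse. Sections 4 and 5 treat $D\ge1$ and $D<1$, and Section 6 lists what remains open.

## 2 Reacting tracers in a periodic Kraichnan flow

### 2.1 Settings

Tracers move on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, according to $dX_k=V(X_k,dt)$. The field $V$ is centered and Gaussian, with

$$\mathbb E\,V_i(x,t)V_j(y,s)=\mathsf C_{ij}(x-y)\min(t,s),\qquad \mathsf C(r)=\sum_{k\in\mathbb Z^d}\hat{\mathsf C}(k)\cos(2\pi k\cdot r).$$

The function $\mathsf C$ is smooth, and the matrices $\hat{\mathsf C}(k)=\hat{\mathsf C}(-k)$ are real, symmetric and non-negative. Such a field generates a flow of diffeomorphisms [10]. We make three assumptions.

- *Local isotropy.* With $\Omega>0$ and compressibility $\wp\in[0,1)$,
$$d_{ij}(r):=\mathsf C_{ij}(0)-\mathsf C_{ij}(r)=\Omega\big[(d+1-2\wp)|r|^2\delta_{ij}+2(\wp d-1)r_ir_j\big]+O(|r|^4).$$
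- *All modes are excited.* Each $\hat{\mathsf C}(k)$ is positive definite if $\wp>0$, and positive definite on $k^\perp$ if $\wp=0$.
- *Chaos.* $\wp<d/4$.

Examples for every such $\wp$ are obtained by periodizing a compactly supported isotropic covariance whose spectrum is positive. The top Lyapunov exponent, the variance rate of stretching and the correlation dimension are [11]

$$\lambda=\Omega(d-1)(d-4\wp),\qquad \Delta=2\Omega(d-1)(1+2\wp),\qquad D=\frac{2\lambda}{\Delta}=\frac{d-4\wp}{1+2\wp}.$$

Thus $D\ge1$ if and only if $\wp\le(d-1)/6$.

Write $R_{kl}=X_l-X_k$ for the separations of non-reacting tracers. Given their trajectories, each pair carries an independent Poisson clock of intensity $\mu\mathbf 1(|R_{kl}|<a)$, with $0<\mu<\infty$. When a clock rings and both particles are still present, they are removed. Initial positions are independent and uniform, and $N(t)$ is the number of particles left out of $N_0$. The probability that no clock has rung among $n$ tracers is

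$$S_n(t)=\mathbb E\exp\Big(-\mu\sum_{k<l\le n}\int_0^t\mathbf 1(|R_{kl}(s)|<a)\,ds\Big).$$

We denote by $\gamma_n$ any limit point of $-t^{-1}\ln S_n(t)$ as $t\to\infty$. The results hold for every choice.

### 2.2 Effective rates

Let $P_2^<(a)$ be the stationary probability that two tracers are closer than $a$, and put

$$\bar\gamma=D\lambda\,g(\mu)\,P_2^<(a),\qquad g(\mu)=\frac{\sqrt{\lambda^2+2\Delta\mu}-\lambda}{\sqrt{\lambda^2+2\Delta\mu}+\lambda}.$$

We prove the following statements, in which $a\to0$ with the flow, $\mu$, $n$ and $N_0$ fixed.

**(R1)** The ratio $P_2^<(a)/a^D$ has a finite positive limit. There are constants $c_n$, given by (11), with $c_2=1$ and

$$-\ln S_n(t)=(c_n+o(1))\,\bar\gamma\,t+o(1)\qquad\text{uniformly in }t\ge0 .\tag{2}$$

In particular $\gamma_2\sim\bar\gamma$ and $\gamma_n/\gamma_2\to c_n$. For $n\le N_0$, let $n^*\in\{n,n+1\}$ have the parity of $N_0$. If $n^*\ge2$, the $n$-th factorial moment of $N(t)$ decays at rate $(c_{n^*}+o(1))\bar\gamma$.

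**(R2)** If $D\ge1$, then $c_n=\binom n2$ for all $n$.

**(R3)** If $D<1$, then $c_n<\binom n2$ for all $n\ge3$. Moreover, there are $C,\delta>0$ independent of $n$ such that

$$C^{-1}n^{2D}\le c_n\le C\,n^{2-\delta}.$$

**(R4)** The finite-dimensional distributions of $N(t/\bar\gamma)$ converge to those of a Markov chain that leaves the state $N$ at rate $c_N$. If $D\ge1$, this chain is (1) with $\gamma=1$. If $D<1$, it jumps at a positive rate from any $N\ge2$ directly to $0$ or $1$.

The form of $\bar\gamma$ agrees with the small-$a$ limit of the eigenvalue problem in [8]. What is new concerns $n\ge3$.

### 2.3 Ergodicity of the $n$-point motion

Below, $c$ and $C$ are positive constants independent of $a$. Away from the origin, the distance $|r|$ is smoothed into a positive smooth function. The *characteristics* of an Itô process are its drift and its variance rate, and its *amplitude* is the square root of the latter.

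Let $L$ generate the motion of $n$ non-reacting tracers on the connected manifold of distinct $n$-tuples. Because all modes are excited, we have the following property.

> $(*)$ A linear combination of values and first derivatives of $V$ that has zero variance vanishes on every smooth divergence-free field.

Such fields take arbitrary values at distinct points, so $L$ is elliptic. On functions of one separation, $L=d_{ij}\partial_i\partial_j$, which gives

$$L|r|^{-p}=\Big[\tfrac\Delta2\,p\,(p-D)+O(|r|^2)\Big]|r|^{-p}.\tag{3}$$

For $0<p<D$, the function $W=1+\sum_{k<l}|R_{kl}|^{-p}$ therefore has compact sublevel sets and satisfies $LW\le-cW+C$. For a non-explosive elliptic diffusion on a connected manifold, these properties imply the following by Harris' theorem [12] (see [13] for a related use in stochastic flows). There is a unique invariant law $\pi$, it has a density, $\pi(W)<\infty$, and the semigroup $P_t$ satisfies

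$$|P_t\varphi(x)-\pi(\varphi)|\le Ce^{-ct}\,W(x)\qquad\text{whenever }|\varphi|\le W.\tag{4}$$

By uniqueness, $\pi$ is exchangeable and consistent in $n$. From now on we fix $\varepsilon=\min(D,1)/2$ and $p=D-\varepsilon$.

## 3 A Lagrangian approach to rare encounters

### 3.1 Conditioning a pair to collapse

We first construct a smooth positive function $h$ on $\mathbb T^d\setminus\{0\}$ such that

$$Lh>0,\qquad h(r)=|r|^{-D}-|r|^{-p}\ \text{ near }0 .$$

By (3), $f=|r|^{-D}-|r|^{-p}$ satisfies $Lf>0$ in a small punctured ball. Let $\Phi$ be smooth, convex and non-decreasing. Take it equal to the identity for large arguments, and equal to a positive constant up to a level above the boundary value of $f$. Then $h_0=\Phi(f)$ extends by that constant to the torus. It satisfies $Lh_0\ge0$, with strict inequality in a smaller punctured ball $B$.

Solving a Dirichlet problem and cutting off gives a smooth function $h_1$ that vanishes near $0$ and has $Lh_1=1$ outside a compact subset of $B\cup\{0\}$. Adding a small multiple of $h_1$ to $h_0$ produces $h$.

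Put $u=R_{12}$ and $\chi=Lh/h$. The function $\chi$ is positive and is $O(|r|^\varepsilon)$ near $0$. The variance rate $\Gamma$ of $\ln h(u)$ is bounded and tends to $D^2\Delta$ as $u\to0$. Hence

$$\mathcal M_t=\frac{h(u_t)}{h(u_0)}\exp\Big(-\int_0^t\chi(u_s)\,ds\Big)$$

is a martingale. Let $\mathbb Q_x$ be the law of the $n$-point motion started at $x$ and weighted by $\mathcal M_t$ on each interval $[0,t]$. This is a Doob transform, with generator $L^Q\varphi=h^{-1}L(h\varphi)-\chi\varphi$.

Under $\mathbb Q_x$ the drift of $\ln h(u)$ is $\chi+\Gamma/2$. Thus $L^Qh^{-1/2}=-\frac12(\chi+\Gamma/4)h^{-1/2}\le-ch^{-1/2}$, and

$$e^{ct}\,h(u_t)^{-1/2}\ \text{ is a }\mathbb Q_x\text{-supermartingale}.\tag{5}$$

In particular $u_t\to0$ almost surely. The process $\ln|u|$ has drift $\lambda-D\Delta+O(|u|^\varepsilon)=-\lambda+O(|u|^\varepsilon)$ and variance rate $\Delta+O(|u|^2)$.

Since $\chi h\le C|r|^{-p}$, the constant $K_0=\pi(\chi h)$ is finite and positive. We define the probability

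$$\mathbb Q_*=K_0^{-1}\int\pi(dx)\,(\chi h)(x_2-x_1)\,\mathbb Q_x ,$$

with expectation $\mathbb E_*$. It is consistent in $n$ and exchangeable in the particles $3,\dots,n$.

### 3.2 The other particles align with the pair

Let $w$ be smooth and positive, and equal to $|r|^{-D}+|r|^{-p}$ near $0$. By (3), $Lw\le C$. For a pair $\{k,l\}$, put $Y=w(R_{kl})/h(u)$. Its drift under $\mathbb Q_x$ is

$$L^QY=\frac{(Lw)(R_{kl})}{h(u)}-\chi(u)\,Y\le\frac{C}{h(u)} .$$

By (5), the time integral of the right-hand side has expectation at most $C$. The local martingale part of $Y\ge0$ is therefore bounded below by an integrable variable. It converges and has finite quadratic variation. Consequently $Y$ converges too, and Fatou's lemma gives $\mathbb E^Q_xY_\infty\le Y_0+C$. In other words, the limits

$$\rho_{kl}=\lim_{t\to\infty}\frac{|R_{kl}(t)|}{|u_t|}\in(0,\infty]$$

exist almost surely, with $\rho_{12}=1$ and

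$$\mathbb E^Q_x\,\rho_{kl}^{-D}\le C\big(1+|x_k-x_l|^{-D}\big).\tag{6}$$

Here $C$ does not depend on $n$.

On the event $\rho_{kl}<\infty$, the variance rate of $\ln Y$ is integrable in time, and both separations tend to zero. With $e=u/|u|$ and $e'=R_{kl}/|R_{kl}|$, this rate equals $D^2\Sigma+o(1)$, where $\Sigma$ is the variance rate of

$$e'\cdot\nabla V(X_k)\,e'-e\cdot\nabla V(X_1)\,e .$$

The quantity $\Sigma$ is a continuous function of $(X_1,X_k,e,e')$, which ranges over a compact set. By $(*)$ it vanishes only if $X_k=X_1$ and $e'=\pm e$. Indeed, if the points differ, test with a field supported near one of them. If they coincide, test with a field whose gradient there is the traceless matrix $ee^{\mathsf T}-e'e'^{\mathsf T}$.

There are finitely many pairs. Hence there is a random sequence of times along which all pairs with finite $\rho_{kl}$ become parallel to $u$. Along a subsequence their orientations converge as well. Since $R_{kl}=R_{jl}-R_{jk}$, we obtain the geometric fact on which everything rests.

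> **Alignment.** For any fixed $j$, the particles $k$ with $\rho_{jk}<\infty$ can be given real coordinates $y_k$, with $y_j=0$, such that $\rho_{kl}=|y_k-y_l|$.

### 3.3 The stationary reaction flux

Put $G=\ln^2(1/a)$ and $T=\ln^3(1/a)$. We give the pairs other than $\{1,2\}$ the reaction radius $\beta a$, with $\beta\in(0,1]$ fixed. Values $\beta<1$ are needed only in Section 5.3.

Let $\sigma$ be an ordered list, possibly empty, of distinct pairs other than $\{1,2\}$. Let $\mathcal B_\sigma(s,s')$ be the event that the clocks ringing during $(s,s')$ are exactly those of $\sigma$, with first rings in the order of $\sigma$. For the stationary process define

$$J_\sigma(t)=\mathbb E_\pi\big[\mu\,\mathbf 1(|u_0|<a)\,\mathbf 1_{\mathcal B_\sigma(-t,0)}\big].$$

The limit of $J_\sigma$ involves a one-dimensional problem. Let $z$ be a Brownian motion with drift $-\lambda$ and variance rate $\Delta$. Given numbers $\rho=(\rho_{kl})$, run the clock $\{1,2\}$ at rate $\mu\mathbf 1(z<0)$ and the other clocks at rates $\mu\mathbf 1(\rho_{kl}e^z<\beta)$. Start $z$ at any level where no clock runs, and set

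$$F_\sigma(\rho)=\mathbb E\int_0^\infty\mu\,\mathbf 1(z_s<0)\,e^{Dz_s}\,\mathbf 1_{\mathcal B_\sigma(0,s)}\,ds .$$

By the strong Markov property, the starting level is irrelevant. We now show that, uniformly for $G\le t\le T$,

$$a^{-D}J_\sigma(t)\to K_0\,\mathbb E_*F_\sigma(\rho),\qquad\quad a^{-D}P_2^<(a)\to\frac{K_0}{D\lambda}.\tag{7}$$

*An exact formula.* By ergodicity, $\int_0^\infty\chi(u_{-s})\exp(-\int_{-s}^0\chi)\,ds=1$ almost surely. Insert this identity in $J_\sigma$, shift time by $s$, and use the definition of $\mathbb Q_x$. This gives

$$J_\sigma(t)=K_0\,\mathbb E_*\int_0^\infty\mu\,\mathbf 1(|u_s|<a)\,h(u_s)^{-1}\,\mathbf 1_{\mathcal B_\sigma(s-t,s)}\,ds .\tag{8}$$

Given the configuration at time $0$, negative times are here distributed as in the stationary process.

*Truncation.* Let $\tau_b$ be the first time at which $|u|\le b$. When $|u|<a$ we have $h^{-1}\le Ca^{D/2}h^{-1/2}$. By (5) and the strong Markov property, the times $s>\tau_a+T'$ contribute at most $Ca^De^{-cT'}$ to (8). The same estimate, without the factor $a^D$, holds in the Brownian problem. The remaining integral is pathwise at most $CT'a^D$. We may therefore fix $T'$, restrict to $s\le\tau_a+T'$, and discard any event whose probability tends to zero.

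Two events are discarded. By (5), $\mathbb Q_*(\tau_a>G/2)\le Ca^{-D/2}e^{-cG/2}\to0$. Also, a ring during $[-T,0]$ has stationary probability at most $CTa^p$. Its probability under $\mathbb Q_*$ tends to zero as well, because $\chi h$ is integrable. Outside these events, $\mathcal B_\sigma(s-t,s)$ coincides with $\mathcal B_\sigma(0,s)$.

*Passage to the limit.* Fix $K>1$ and consider the event that all $\rho_{kl}$ exceed $1/K$. From some finite time on, $|R_{kl}|>|u|/K$ for all pairs. Before that time, all separations are bounded below. So for small $a$, no clock runs between $0$ and $\tau=\tau_{Ka}$.

The characteristics of $z_s=\ln(|u_{\tau+s}|/a)$ tend to $-\lambda$ and $\Delta$ as $a\to0$. This process thus converges in law to the Brownian motion started at $\ln K$, independent of the past before $\tau$. The ratios $|R_{kl}|/|u|$ converge to $\rho_{kl}$, uniformly over times from $\tau$ on. Hence $z$ and $\rho$ are independent in the limit. Moreover $a^{-D}h(u)^{-1}=e^{Dz}(1+o(1))$ when $|u|<a$.

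A Brownian motion spends no time at a given level. The intensities of the clocks therefore converge in $L^1$ on bounded time intervals, and so do the conditional probabilities of $\mathcal B_\sigma$. Letting $K\to\infty$ and then $T'\to\infty$ proves the first limit in (7).

The factor $e^{Dz}$ is the Girsanov weight that turns the drift $-\lambda$ into $+\lambda$. Repeating the argument without $\mu$ and $\mathcal B_\sigma$ shows that $a^{-D}P_2^<(a)/K_0$ tends to the mean time spent below $0$ by a Brownian motion with drift $\lambda$ started at $0$. This time is $\Delta/(2\lambda^2)=1/(D\lambda)$, which completes the proof of (7).

If only the clock $\{1,2\}$ can run, $F_\emptyset$ is the probability that this same Brownian motion is killed, the killing rate being $\mu$ on $z<0$. As a function of the starting point, this probability is $ge^{-Dz}$ for $z>0$ and $1-(1-g)e^{\xi z}$ for $z<0$, where $\xi=(\sqrt{\lambda^2+2\Delta\mu}-\lambda)/\Delta$. Matching derivatives gives $g=\xi/(D+\xi)=g(\mu)$. Thus $\bar\gamma\sim K_0\,g(\mu)\,a^D$.

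Additional clocks can only decrease $F_\emptyset$. More precisely,

$$F_\emptyset\le g(\mu),\quad\text{with equality if and only if }\rho_{kl}=\infty\text{ for all }\{k,l\}\ne\{1,2\}.\tag{9}$$

If $m-1$ other pairs have $\rho_{kl}\le\beta$, then at least $m$ clocks run whenever $z<0$, and

$$F_\emptyset\le g(m\mu)/m\le1/m .\tag{10}$$

Now take $\beta=1$ and a stationary time window whose length lies between $T-G$ and $T$. List the clocks that ring in it, in the order of their first rings. The probability that this list begins with $(\sigma,\{1,2\})$ is the integral of $J_\sigma$ over the window. Since $J_\sigma\le\mu P_2^<(a)$, the times $t<G$ are negligible. By (7), that probability is $\big(\mathbb E_*F_\sigma/g(\mu)+o(1)\big)\bar\gamma T$.

Exchangeability gives the probability of any other beginning. Subtracting the one-step extensions, each non-empty list $\sigma$ is the complete list with probability $(\mathsf r_\sigma+o(1))\bar\gamma T$. The constants $\mathsf r_\sigma\ge0$ are invariant under relabeling. In particular, at least one clock rings with probability $(c_n+o(1))\bar\gamma T$, where

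$$c_n=\binom n2\,\frac{\mathbb E_*F_\emptyset(\rho)}{g(\mu)}.\tag{11}$$

### 3.4 Long times

Let the initial law $\nu_0$ satisfy $\nu_0(W)\le M$, with $M\ge4\pi(W)$ independent of $a$. The uniform law qualifies because $p<d$. Let $\nu_m$ be the law at time $mT$ given that no clock has rung. Let $q_m$ be the probability of a ring during a time $T$, starting from $\nu_m$. As measures,

$$(1-q_m)\,\nu_{m+1}\le\nu_mP_T .\tag{12}$$

If $\nu_m(W)\le M$, then $q_m\le CTa^p\le1/2$. Then (4) and (12) give $\nu_{m+1}(W)\le2\pi(W)+CMe^{-cT}\le M$. By induction these bounds hold for all $m$.

Applying (4) and (12) to the probability of a ring yields

$$q_{m+1}\le\frac{(c_n+o(1))\bar\gamma T+Ce^{-cT}}{1-q_m}.$$

For a lower bound, count only the rings during $[G,T]$ and apply (4) at time $G$:

$$q_m\ge(c_n+o(1))\bar\gamma T-Ce^{-cG}.$$

Since $e^{-cG}$ is smaller than any power of $a$, we get $q_m=(c_n+o(1))\bar\gamma T$ uniformly in $m\ge1$, while $q_0\to0$. The identity $S_n(mT)=\prod_{j<m}(1-q_j)$ and the monotonicity of $S_n$ prove (2), uniformly over such initial laws.

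Because parity is conserved, the $n$-th factorial moment is comparable to $\mathbb P(N(t)\ge n^*)$. This probability is at most $\binom{N_0}{n^*}S_{n^*}(t)$. Conversely, with positive probability the other $N_0-n^*$ particles start in pairs closer than $a/2$ and annihilate within a short time, while the first $n^*$ remain in a fixed compact set of distinct configurations. Applying (2) from that time on completes the proof of (R1).

For (R4) we use the classical blocking argument for rare events [14]. Cut the interval $[0,t_0/\bar\gamma]$ into blocks of length $T$, each beginning with a gap of length $G$. By (4), the expected number of rings in all gaps is $O(Ga^p)+O(G/T)$, which tends to zero. Again by (4), the lists in the remaining windows can be coupled with independent stationary lists, with total error $O(a^{-D}e^{-cG})\to0$.

On the time scale $1/\bar\gamma$, the lists $\sigma$ therefore arrive in the limit as independent Poisson processes of rates $\mathsf r_\sigma$. A list determines which particles are removed, because a second ring of the same clock has no effect. Invariance under relabeling makes the limiting particle number a Markov chain, which leaves the state $N$ at rate $c_N$.

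It remains to find out which $\rho_{kl}$ are finite.

## 4 Binary reactions for $D\ge1$

A measure on a line cannot have finite energy of order one [15]. We use a discrete form of this fact.

Fix $x_1\ne x_2$, draw $x_3,\dots,x_n$ independently and uniformly, and run $\mathbb Q_x$. Since $D\ge1$, Jensen's inequality and (6) give $\mathbb E^Q_x\rho_{kl}^{-1}\le C(1+|x_k-x_l|^{-1})$. The right-hand side is integrable because $d\ge2$. Hence

$$\mathbb E\sum_{4\le k<l\le n}\rho_{kl}^{-1}\le Cn^2 .\tag{13}$$

Fix $j\in\{1,2,3\}$ and $K<\infty$, and let $m$ be the number of $k\ge4$ with $\rho_{jk}\le K$. By alignment, these particles have coordinates $y_1<\dots<y_m$ in $[-K,K]$, after relabeling.

For $1\le i\le m/2$, the $m-i$ differences $y_{k+i}-y_k$ add up to at most $2Ki$. By the Cauchy–Schwarz inequality, their inverses add up to at least $m^2/(8Ki)$. Summing over $i$,

$$\sum_{4\le k<l\le n}\rho_{kl}^{-1}\ge\frac{\phi(m)}{8K},\qquad\phi(m)=m^2\ln_+(m/2).$$

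The function $\phi$ is convex. Also $\mathbb E\,m=(n-3)\vartheta$, where $\vartheta$ is the probability that $\rho_{j4}\le K$, which does not depend on $n$. By (13), $\phi((n-3)\vartheta)\le CKn^2$ for all $n$. Letting $n\to\infty$ forces $\vartheta=0$.

Thus $\rho_{14}=\rho_{24}=\rho_{34}=\infty$ almost surely, for almost every initial configuration. Since $\pi$ has a density, exchangeability shows that under $\mathbb Q_*$ every pair other than $\{1,2\}$ has $\rho_{kl}=\infty$.

It follows that $F_\emptyset=g(\mu)$, and that $F_\sigma=0$ for $\sigma\ne\emptyset$. By (11), $c_n=\binom n2$. The only lists with $\mathsf r_\sigma>0$ consist of a single pair, and each has rate one. This proves (R2) and the first case of (R4), including the critical value $D=1$.

## 5 Collective reactions for $D<1$

We now show that the collapsing pair captures every other particle. Precisely, for some $\delta>0$,

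$$\mathbb E_*\,\rho_{13}^{\,\delta}<\infty .\tag{14}$$

Only three particles are involved. Put $v=R_{13}$ and

$$\omega=\frac{u\wedge v}{|u||v|},\qquad\theta=|\omega|,\qquad\ell=\ln\frac{|v|}{|u|},\qquad r=|u|+|v|,\qquad m=r^{1/2},$$

so that $\theta$ is the sine of the angle between $u$ and $v$.

### 5.1 Stability of collinear triples

Consider first the linearized dynamics $du=dS\,u$, $dv=dS\,v$, where $dS=\nabla V(X_1,dt)$. The covariance rate of $S_{ik}$ and $S_{jl}$ is

$$\alpha\,\delta_{ij}\delta_{kl}+\alpha'(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad\alpha=2\Omega(d+1-2\wp),\quad\alpha'=2\Omega(\wp d-1).$$

Thus $\Delta=\alpha+2\alpha'$ and $2\lambda=(d-1)\alpha-\Delta$. Put $\kappa=\alpha+\alpha'>0$.

By Itô's formula, $\ln|u|$ and $\ln|v|$ have drift $\lambda$, variance rate $\Delta$ and mutual covariance rate $\Delta-\kappa\theta^2$. The process $\ln|u\wedge v|$ has drift $(d-2)\alpha-\Delta-\alpha'=2\lambda-\kappa$. Its covariance rate with $\ln|u|$ is $2\Delta-\kappa$.

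Weighting by $|u|^{-D}$ adds to each drift $-D$ times the covariance rate with $\ln|u|$. After this weighting,

$$\text{drift of }\ln\theta=-\kappa\,(1-D+D\theta^2),\qquad\text{drift of }\ell=D\kappa\theta^2,\tag{15}$$

and $\ell$ has variance rate $2\kappa\theta^2$. For $D<1$, collinear triples are therefore attracting. Note also that $u\wedge v$ solves a linear equation, so $\omega$ has drift and amplitude $O(\theta)$.

In the true dynamics, $u$ and $v$ solve linear equations driven by the averages of $\nabla V$ over the segments joining $X_1$ to $X_2$ and to $X_3$. These noises differ from $S$ by terms of amplitude $O(r)$. The martingale part of $\ln h(u)$ differs from that of $-D\ln|u|$ by a term of amplitude $O(r^\varepsilon)$. So under $\mathbb Q_x$, the noise of $\omega$ is modified by $O(r)$ and its drift by $O(r+r^\varepsilon\theta)$. For small $r$ we obtain the following estimates.

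1. The vector $\omega$ has drift and amplitude $O(\theta+r)$.
2. Where $\theta\ge m$, the process $\ln\theta$ has bounded characteristics, and its drift is at most $-\kappa(1-D)+O(r^\varepsilon)$. Indeed, the corrections to (15) are $O(r/\theta+r^\varepsilon)$.
3. The characteristics of $\ell$ are $O(\theta^2+r^\varepsilon)$.
4. The process $\ln m=\frac12[\ln|u|+\ln(1+e^\ell)]$ has bounded variance rate and drift $-\lambda/2+O(\theta^2+r^\varepsilon)$.

Let $H=(\theta^2+m^2)^{1/2}$. By estimates 1 and 4, $\ln H$ has bounded characteristics. Where $\theta\ge Mm$, write $\ln H=\ln\theta+\frac12\ln(1+m^2/\theta^2)$. The last term has drift $O(M^{-2})$.

Choose $M$ large and then $H_0$ small. In the region $H<H_0$, the drift of $\ln m$ is then at most $-\lambda/4$. The drift of $\ln H$ is at most $-\kappa(1-D)/2$ in the part of that region where $\theta\ge Mm$. For a small exponent $s\in(0,2\varepsilon]$, it follows that

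$$L^Qm^s\le-c\,m^s,\qquad L^QH^s\le\begin{cases}-c\,H^s&\text{if }\theta\ge Mm,\\ C\,m^s&\text{if }\theta<Mm.\end{cases}$$

With $K$ large, the function $U=H^s+Km^s$ therefore satisfies

$$L^QU\le-c\,U\qquad\text{on }\{H<H_0\},\tag{16}$$

and $\ln U$ has bounded characteristics there. Put $\eta=H_0^s/2$. Define $\tilde U=\min(U,\eta)$ on $\{H<H_0\}$ and $\tilde U=\eta$ elsewhere. By (16), $\tilde U$ is a supermartingale under every $\mathbb Q_x$.

### 5.2 Capture of a third particle

We claim that there are $t_0>0$ and $p_0\in(0,1)$ such that

$$\mathbb Q_x\big(\tilde U_{t_0}\le\eta/2\big)\ge p_0\qquad\text{for all }x.\tag{17}$$

Since $\Gamma$ is bounded, $\mathbb E_x\mathcal M_{t_0}^{-1}\le C$. The Cauchy–Schwarz inequality gives $\mathbb Q_x(\cdot)\ge c\,\mathbb P_x(\cdot)^2$ for events before $t_0$. It is thus enough to prove (17) for the unweighted flow.

After a translation, any three points of the torus lie in the cube $[-\frac13,\frac13]^d$. Choose a finite set of unit vectors $e_0$ such that any two unit vectors both have scalar product at least $1/2$, in absolute value, with one of them.

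For each $e_0$, let $\Pi$ be the orthogonal projection on $e_0^\perp$. Take a smooth periodic field $b$ equal to $-\zeta(d\,x+\Pi x)$ near the cube. Since $d>\sqrt d$, this field points into the cube. Its time-one map on the cube is $e^{-\zeta d}(I-\Pi+e^{-\zeta}\Pi)$. For large $\zeta$, this map shrinks $u$ and $v$ and aligns them with $e_0$, so that $U\le\eta/4$ for all triples associated with $e_0$. Every map that is $C^1$-close enough to it on the cube gives $U\le\eta/2$.

We may replace $b$ by a nearby trigonometric polynomial. Here $\wp>0$, so this polynomial lies in the Cameron–Martin space of the noise. Adding the drift $b/t_0$ during $[0,t_0]$ thus gives an equivalent law. As $t_0\to0$, the modified flow at time $t_0$ converges in probability, in $C^1$, to the time-one map of $b$. This is the small-noise stability of stochastic flows [10]. For small $t_0$, each of the finitely many $C^1$-neighborhoods therefore has positive probability, and (17) follows.

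Next we show that

$$\mathbb E^Q_x\,\tilde U_{t_0}\le(1-c)\,\tilde U(x)\qquad\text{for all }x.\tag{18}$$

If $\tilde U(x)\ge\eta(1-p_0/4)$, this follows from (17), which gives $\mathbb E^Q_x\tilde U_{t_0}\le\eta(1-p_0/2)$. Otherwise, stop at $t_0$ or when $\ln U$ has moved by $p_0/4$, whichever comes first. Up to that time $U<\eta$. The expectation of that time is bounded below, because $\ln U$ has bounded characteristics. By (16), the mean of $U$ has then dropped by a fixed fraction. The supermartingale property of $\tilde U$ gives (18).

Iterating (18) yields $\sup_x\mathbb E^Q_x\int_0^\infty\tilde U_t\,dt\le C$. By the Markov property, the $k$-th moment of this integral is at most $k!\,C^k$ (Khasminskii's argument). It therefore has an exponential moment, uniformly in $x$.

The characteristics of $\ell$ are bounded everywhere. By estimate 3 they are at most $C\tilde U$. Hence $\ell$ converges to a finite limit. If $Z$ is its martingale part, the Cauchy–Schwarz inequality and $\mathbb E\,e^{2\delta Z-2\delta^2\langle Z\rangle}\le1$ give, for small $\delta$,

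$$\mathbb E^Q_x\,e^{\delta(\ell_\infty-\ell_0)}\le\Big(\mathbb E^Q_x\exp\Big(C\delta\int_0^\infty\tilde U_t\,dt\Big)\Big)^{1/2}\le C .$$

Thus $\mathbb E^Q_x\rho_{13}^\delta\le C|x_2-x_1|^{-\delta}$. For $\delta<\varepsilon$, the function $\chi h\,|u|^{-\delta}\le C|u|^{-p-\delta}$ is $\pi$-integrable, by Section 2.3 applied with the exponent $p+\delta<D$. This proves (14).

Since $\rho_{kl}\le\rho_{1k}+\rho_{1l}$, all the $\rho_{kl}$ are finite. By (9) and (11), $c_n<\binom n2$ for $n\ge3$.

Moreover, $F_\sigma>0$ for every list $\sigma$. Indeed, with positive probability $z$ descends below all thresholds before any clock rings, and the clocks then ring in any prescribed order. In particular, lists that begin with $\lfloor N/2\rfloor$ disjoint pairs of surviving particles occur at a positive rate. This completes the proof of (R4).

### 5.3 Growth of the rates with their order

We use the coordinates $y_k$ given by alignment, with $y_1=0$. Since $S_n\le S_2$, we have $c_n\ge1$, so only large $n$ need be considered.

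*Upper bound.* By (14) and Markov's inequality, with probability at least $1-Cn^{-\delta/2}$, half of the particles $3,\dots,n$ have $|y_k|\le\sqrt n$. Some unit interval then contains at least $c\sqrt n$ of them. So at least $cn$ pairs have $\rho_{kl}\le1$. By (10), $\mathbb E_*F_\emptyset\le C(n^{-\delta/2}+n^{-1})$. Formula (11) gives the upper bound in (R3), after renaming $\delta$.

*Lower bound.* Give the pair $\{1,2\}$ the larger radius $a/\beta$, and keep the radius $a$ for the others. If the first ring of $\{1,2\}$ in a window is preceded by another ring, then a true reaction has occurred. The probability of this event is the integral of the difference between $J_\emptyset$ for two particles and $J_\emptyset$ for $n$ particles. Applying (7) at radius $a/\beta$, and then (10) with two clocks, we get

$$c_n\,g(\mu)\,\beta^D\ \ge\ \mathbb E_*\big[g(\mu)-F_\emptyset\big]\ \ge\ \Big[g(\mu)-\tfrac12g(2\mu)\Big]\ \mathbb Q_*\Big(\min_{3\le k<l\le n}\rho_{kl}\le\beta\Big).\tag{19}$$

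The constant in square brackets is positive.

Choose $K$ with $\mathbb Q_*(\rho_{13}\le K)\ge3/4$, and cut $[-K,K]$ into $n^2$ cells of length $\beta=2K/n^2$. Embed the system in a much larger one with $n'$ particles. With probability at least $1/2$, half of the particles $3,\dots,n'$ lie in $[-K,K]$.

By exchangeability, the particles $3,\dots,n$ can be regarded as drawn at random among them. As $n'\to\infty$, this becomes drawing with replacement. With probability bounded below, at least $n/4$ draws fall in $[-K,K]$. Now $i$ independent draws among $n^2$ cells are all distinct with probability at most $\exp(-i(i-1)/2n^2)$, the uniform distribution being extremal.

The last probability in (19) is therefore bounded below independently of $n$. Hence $c_n\ge c\,\beta^{-D}\ge c\,n^{2D}$, which completes the proof of (R3).

## 6 Conclusion

We have determined the effective rates of all orders for annihilating tracers in a smooth Kraichnan flow, in the limit of a small interaction radius. All of them scale as $a^D$. Their ratios are given by (11), in terms of the particles that accompany a collapsing pair.

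These particles must be aligned, and their inverse distances have a finite moment of order $D$. For $D\ge1$ the two requirements are incompatible, so the pair collapses alone and the well-mixed master equation is exact in the limit. For $D<1$ collinear configurations attract, and the pair captures all other particles. The limit is then an annihilating analogue of the coalescents with multiple collisions [16]. The transition occurs at $\wp=1/6$ in two dimensions and $\wp=1/3$ in three, well before trajectories coalesce at $\wp=d/4$. The pair rate shows no sign of it.

Several questions remain. For $D<1$ we have bounded the growth of $c_n$, but have not found its exact exponent. The limit $a\to0$ was taken at fixed $n$, so populations that grow as $a$ shrinks are not covered. The proofs also use the absence of time correlations, and the explicit drift (15) uses local isotropy. The obstruction of Section 4 is geometric, which suggests that $D=1$ remains the threshold in more general smooth flows, but this is not proved here.
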